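\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{etoolbox}
\usepackage[colorlinks=true,hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\AtBeginEnvironment{proof}{\setcounter{step}{0}}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont,label=(\roman*),leftmargin=*}
\allowdisplaybreaks[2]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rX}{\mathrm{X}}
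\newcommand{\rE}{\mathrm{E}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\nH}{\nabla_{\rH}}
\newcommand{\LH}{\Delta_{\rH}}
\DeclareMathOperator{\divH}{div_{\rH}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\eps}{\varepsilon}

\title[Primitive equations with rough stochastic wind stress]{Global well-posedness of the primitive equations with rough stochastic wind stress up to the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, boundary noise, fractional Brownian motion, global pathwise well-posedness, rough initial data}

\begin{document}

\begin{abstract}
The three-dimensional viscous primitive equations are considered with a wind stress that is a distribution in time and in the horizontal variables. Global existence, uniqueness, and continuous dependence are proved for every stress of parabolic H\"older regularity greater than $-3/2$ and every initial velocity in $\rL^r_\rH\rL^2_z$ with $r>4$. The exponent $-3/2$ is optimal. The result covers infinite-dimensional It\^o noise with adapted profiles of spatial regularity greater than $-1/2$, and fractional noise with Hurst index greater than $1/4$. For every Hurst index at most $1/4$, there is a smooth profile for which the solutions driven by the mollified noise diverge almost surely.
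\end{abstract}
\maketitle

\section{Introduction}

The primitive equations describe a thin layer of fluid in hydrostatic balance. Lions, Temam, and Wang~\cite{LTW} constructed global weak solutions, and Cao and Titi~\cite{CT} proved global strong well-posedness for data in $\rH^1$. In the ocean, the flow is driven by the stress which the wind exerts on the surface, and this stress fluctuates rapidly in time and space.

Binz, Hieber, Hussein, and Saal~\cite{BHHS} modelled the stress by a noise that is white in time and has more than one horizontal derivative, and they obtained local pathwise solutions. Z\"ochling~\cite{Z} recently proved global well-posedness for finitely many Brownian motions with smooth, deterministic, time-independent profiles and for deterministic data in $\rL^2_z\rH^3_\rH$. Here we determine, on the parabolic H\"older scale, how rough the stress may be.

Theorem~\ref{thm-main} gives global well-posedness for every stress $\xi$ of regularity greater than $-3/2$. White-in-time noise with smooth profiles has regularity just below $-1$. The theorem is deterministic, and by Corollary~\ref{cor-noise} it applies to infinitely many Brownian motions with random, time-dependent, distributional profiles, as well as to fractional noise with Hurst index $\mathsf H>1/4$. Theorem~\ref{thm-sharp} shows that the conclusion fails at regularity $-3/2$ and for all $\mathsf H\le1/4$. For the two-dimensional Navier--Stokes equations, global results with rough boundary noise are due to Agresti and Luongo~\cite{AL} and to Agresti, Blessing, and Luongo~\cite{ABL}.

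No derivative of the initial velocity is required. We assume that it belongs to $\rL^r_\rH\rL^2_z$ for some $r>4$. This is the whole subcritical range for these spaces, since the norm of $\rL^4_\rH\rL^2_z$ is invariant under the scaling $V\mapsto\lambda V(\lambda^2t,\lambda x)$. Data in $\rL^r(\Omega)$, in $\rH^1(\Omega)$, and in $\rL^2_z\rH^s_\rH$ with $s>1/2$ are included. To our knowledge, this is new even for $\xi=0$. Earlier large-data results assume a vertical derivative~\cite{Ju}, positive Besov regularity~\cite{GGHHK20}, continuity~\cite{KPRZ}, or horizontal continuity with values in $\rL^1_z$~\cite{GGHHK21}, and small rough perturbations are allowed in~\cite{LT,GGHHK21}.

As in~\cite{BHHS,Z}, we use the method of Da Prato and Debussche~\cite{DPD} and write $V=Z+v$. A stress of regularity $-1-\alpha$ produces a boundary layer of size $|z|^{-\alpha}$, whose gradient is not integrable. It was observed in~\cite{Z} that the vanishing of the vertical velocity at the surface compensates for the singularity of $\dz Z$. To handle the equally singular horizontal derivatives, we express the whole convection term through the vertical primitive of the velocity. This is the representation of a solenoidal drift by an antisymmetric diffusion matrix, see~\cite{SSSZ}. For $\alpha\ge1/4$ the field $Z$ must also contain a quadratic correction. Iterated splittings for boundary noise appear in~\cite{ABL}.

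The remainder is controlled through its column energy $\int_{-h}^0|v|^2\d z$. This quantity satisfies a two-dimensional parabolic inequality in which the vertical velocity does not occur. We test it with a backward heat kernel, in the spirit of~\cite{CKN}, and combine it with an $\rL^6$ estimate of the type used in~\cite{CT,CLT}. For uniqueness, we estimate the difference of two solutions together with its vertical primitive, using the column energy of one solution as a weight. A norm of negative vertical order for the difference was recently used by Li, Liu, Titi, and Wang~\cite{LLTW} to prove uniqueness of Leray--Hopf solutions in two dimensions.

Our uniqueness statement concerns the class \eqref{eq-class} and not all solutions of Leray--Hopf type. We do not treat the endpoint $r=4$, nor the question whether a renormalized equation of infinite energy can be solved below the threshold.

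Section~\ref{sec-setting} contains the precise statements. Section~\ref{sec-layer} constructs $Z$ and determines the regularity of random stresses. The column energy inequality and uniqueness are proved in Section~\ref{sec-comparison}, and the global bounds in Section~\ref{sec-apriori}. Section~\ref{sec-proofs} completes the proofs of the main results.

\section{Setting and main results}
\label{sec-setting}

Let $h,T>0$, $\T^2=(\R/\mathbb Z)^2$, and $\Omega=\T^2\times(-h,0)$, with points $x=(x_\rH,z)$. The index $\rH$ marks horizontal operators, and $\overline u$ is the vertical average of $u$. We put
\begin{equation*}
\Psi u(x_\rH,z)=\int_z^0u(x_\rH,z')\d z',\quad \psi_u=\Psi(u-\overline u)
\ \text{ and } \ w(u)=\divH\Psi u.
\end{equation*}
The horizontal velocity $V$, with values in $\R^2$, and the pressure $P_s=P_s(t,x_\rH)$ solve
\begin{equation}\label{eq-pe}
\left\{
\begin{aligned}
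&\dt V-\Delta V+V\cdot\nH V+w(V)\dz V+\nH P_s=0,\qquad \divH\overline V=0,\\
&\dz V|_{z=-h}=0,\qquad \dz V|_{z=0}=\xi,\qquad V(0)=V_0.
\end{aligned}
\right.
\end{equation}
Let $P_\rH$ be the Helmholtz projection on $\T^2$, and let $Pu=u-(1-P_\rH)\overline u$ be the hydrostatic projection. If $Pu=u$, then $w(u)=\divH\psi_u$ vanishes on both walls.

We write $(\cdot,\cdot)$ for the integral of a scalar product over $\Omega$. The symbol $\|\cdot\|_q$ denotes the norm of $\rL^q(\Omega)$, or of $\rL^q(\T^2)$ for functions of $x_\rH$ alone. The column norms and the spaces of initial data are
\begin{equation*}
[u]_q(x_\rH)=\|u(x_\rH,\cdot)\|_{\rL^q(-h,0)}
\ \text{ and } \
\rX_r=\{u\in P\rL^2(\Omega)^2:\|u\|_{\rX_r}=\|[u]_2\|_r<\infty\}.
\end{equation*}
We often use $|\nH[u]_2|\le[\nH u]_2$ and the inequalities of Agmon and Ladyzhenskaya,
\begin{equation}\label{eq-agmon}
[u]_\infty^2\le C[u]_2([u]_2+[\dz u]_2)
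\ \text{ and } \
\|g\|_4^2\le C\|g\|_2(\|g\|_2+\|\nH g\|_2),\quad g\in\rH^1(\T^2).
\end{equation}

To measure the stress, fix $\varrho\in\rC_c^\infty(\R^3)$ equal to one near the origin. Let $(\tau,k)$ be the frequencies dual to $(t,x_\rH)\in\R\times\T^2$. Let $\Pi_0$ be the Fourier multiplier $\varrho(\tau,k)$, and for $n\ge1$ let $\Pi_n$ be the multiplier $\varrho(4^{-n}\tau,2^{-n}k)-\varrho(4^{1-n}\tau,2^{1-n}k)$. For $s>0$, the space $\sC^{-s}$ consists of the $\R^2$-valued tempered distributions $\xi$ which are supported in $\{t\ge0\}$ and satisfy
\begin{equation*}
\|\xi\|_{\sC^{-s}}=\sup_{n\ge0}2^{-ns}\|\Pi_n\xi\|_{\rL^\infty(\R\times\T^2)}<\infty.
\end{equation*}
Stresses are always mollified with kernels supported in $\{t\ge0\}$. The mollifications of $\xi\in\sC^{-s}$ converge to $\xi$ in $\sC^{-s'}$ for every $s'>s$.

For rough stresses, $w(V)$ is only a distribution. Let $\rE$ be the space of all $u\in\rL^2(\Omega)^2$ such that $\Psi u$ and $zu$ belong to $\rL^2_z\rH^{1/2}_\rH$. It contains $\rH^1=\rH^1(\Omega)^2$. For $a,c\in\rE$ with $Pa=a$, and for smooth $\varphi$ with $\dz\varphi=0$ on the walls, we define
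\begin{equation}\label{eq-b}
b(a,c,\varphi)=-(a\cdot\nH\varphi,c)-\langle w(a),c\cdot\dz\varphi\rangle.
\end{equation}
The last term is the duality between $\rL^2_z\rH^{-1/2}_\rH$ and $\rL^2_z\rH^{1/2}_\rH$, which applies because $\dz\varphi/z$ is smooth. A \emph{test function} is a field $\varphi\in\rC_c^\infty((-\infty,T)\times\overline\Omega)^2$ with $P\varphi=\varphi$ and $\dz\varphi=0$ on the walls. A \emph{weak solution} of \eqref{eq-pe} is a field $V=PV\in\rL^2(0,T,\rE)$ such that, for all test functions,
\begin{equation}\label{eq-weak}
\int_0^T\big(b(V,V,\varphi)-(V,\dt\varphi+\Delta\varphi)\big)\d t
=(V_0,\varphi(0))+\langle\xi,\varphi|_{z=0}\rangle.
\end{equation}

In the following theorem, $Z$ is the explicit field constructed from $\xi$ in Proposition~\ref{prop-layer}. For $\alpha<1/4$ it may be replaced by the solution of the linear problem, see Remark~\ref{rem-compare}.

\begin{thm}\label{thm-main}
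Let $T>0$, $0<\alpha<1/2$, and $4<r\le\infty$. For all $V_0\in\rX_r$ and $\xi\in\sC^{-1-\alpha}$, there is exactly one weak solution $V$ of \eqref{eq-pe} with
\begin{equation}\label{eq-class}
V\in\rC([0,T],\rL^2),\quad V-Z\in\rL^2(0,T,\rH^1)
\ \text{ and } \ \sup_{0<t\le T}t^{1/r}\|V(t)\|_{\rX_\infty}<\infty.
\end{equation}
It satisfies
\begin{equation*}
\sup_{0<t\le T}\big(\|V(t)\|_{\rX_r}+t^{1/r}\|V(t)\|_{\rX_\infty}\big)
\le C(T,h,\alpha,r,\|V_0\|_{\rX_r},\|\xi\|_{\sC^{-1-\alpha}}).
\end{equation*}
If $\xi_k\to\xi$ in $\sC^{-1-\alpha}$, and if $V_{0,k}$ is bounded in $\rX_r$ and converges to $V_0$ in $\rL^2$, then the corresponding solutions converge to $V$ in $\rC([0,T],\rL^2)$. The solutions for different $T$ are consistent, so $V$ exists for all times.
\end{thm}

For the stochastic problem, fix a probability space with a filtration $(\sF_t)$ satisfying the usual conditions and with independent $(\sF_t)$-Brownian motions $\beta_1,\beta_2,\ldots$

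\begin{cor}\label{cor-noise}
Let $r>4$, and let $V_0$ be an $\sF_0$-measurable $\rL^2$-valued random variable with $V_0\in\rX_r$ almost surely. Let $\xi=\dt\sM$, where $\sM$ vanishes for $t\le0$, is constant for $t\ge T$, and has one of the following forms on $[0,T]$.
\begin{enumerate}
\item $\sM(t)=\sum_j\int_0^tg_j\d\beta_j$, where the $g_j$ are progressively measurable and, for some $s\ge0$ and $q_1,q_2\in(4,\infty]$ with $s+2/q_1+2/q_2<1/2$, almost surely
\begin{equation}\label{eq-noise}
\Big(\sum_j|(1-\LH)^{-s/2}g_j|^2\Big)^{1/2}\in\rL^{q_1}(0,T,\rL^{q_2}(\T^2)).
\end{equation}
\item $\sM$ is an adapted $\rL^2(\T^2)^2$-valued process with paths in $\rC^\gamma([0,T],\rL^\infty(\T^2)^2)$ for some $\gamma>1/4$.
\end{enumerate}
Then \eqref{eq-pe} has an adapted solution, which is pathwise unique in the class \eqref{eq-class}. Almost surely, it is the limit in $\rC([0,T],\rL^2)$ of the solutions driven by the mollified stresses.
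\end{cor}

Case (ii) includes finitely many fractional Brownian motions with Hurst index $\mathsf H>1/4$ and bounded profiles. Case (i) includes $\xi=(1-\LH)^{-\vartheta/2}\dot{\mathcal W}$ for $\vartheta>1/2$, where $\dot{\mathcal W}$ is space-time white noise on the surface. These are exactly the values of $\vartheta$ for which the linear problem has finite expected energy, because that energy is comparable to $\sum_k(1+|k|)^{-2\vartheta-1}$. The next theorem shows that the threshold $-3/2$ cannot be reached for the nonlinear problem, even if convergence is required only in distributions.

\begin{thm}\label{thm-sharp}
Let $\sigma\colon\R\to\R$ be H\"older continuous, zero for $t\le0$, and constant for $t\ge T$. Suppose that $\sigma\notin\rH^{1/4}_{\mathrm{loc}}(0,t)$ for every $t>0$, and let $\sigma_\eps$ be its mollification. Let $V^\eps$ be the solution of \eqref{eq-pe} with $V_0=0$ and $\xi=\dot\sigma_\eps(t)(1,\cos2\pi x_1)$. Then there is $t_*>0$ such that, as $\eps\to0$,
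\begin{equation*}
\int_\Omega V_2^\eps(t)\sin(2\pi x_1)\d x\longrightarrow\infty
\quad\text{locally uniformly in }t\in(0,t_*].
\end{equation*}
This applies to almost every path of a fractional Brownian motion with $\mathsf H\le1/4$, stopped at $T$. Moreover, there are smooth stresses tending to zero in $\sC^{-3/2}$ whose solutions with $V_0=0$ are unbounded in $\mathcal D'((0,T)\times\Omega)$.
\end{thm}

\section{The boundary layer and its regularity}
\label{sec-layer}

Fix $0<\alpha<1/2$. We first isolate the properties of the boundary layer which enter the remainder equation.

\begin{defn}
A \emph{background} is a triple $(\Theta,F,f)$ of measurable fields on $[0,T]\times\Omega$, with values in $\R^2$, $\R^{3\times2}$, and $\R^2$, such that $\Theta$ is locally Lipschitz in $x$, vanishes near $z=-h$, and
\begin{equation*}
|\Theta|+|z||\nabla\Theta|+|F|\le K|z|^{-\alpha}
\ \text{ and } \ |f|\le K|z|^{-2\alpha}.
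\end{equation*}
The least such $K$ is its norm. We write $Z=P\Theta=\Theta+Y$, where $Y=-(1-P_\rH)\overline\Theta$ is a horizontal gradient independent of $z$.
\end{defn}

A horizontal increment of $\Psi\Theta$ over a distance $\ell$ is bounded by
$CK\int_0^h\min(y^{-\alpha},\ell y^{-1-\alpha})\d y\le CK\ell^{1-\alpha}$, and the same bound holds for vertical increments. The projection $P_\rH$ is bounded on $\rC^{1-\alpha}(\T^2)$, and this space embeds into $\rH^{1/2}(\T^2)$. Since $|z|^{-\alpha}$ is square integrable, we obtain at each time
\begin{equation}\label{eq-Z}
\|Y\|_{\rC^{1-\alpha}}+\|\Psi Z\|_{\rC^{1-\alpha}}+\||z|^{\alpha-1}\Psi Z\|_\infty+\|Z\|_{\rX_\infty}+\|Z\|_\rE\le CK.
\end{equation}

We next rewrite the convection term. Define the matrix $Q(\psi,c)$ by
\begin{equation*}
Q(\psi,c):\nabla\varphi=(\psi\cdot\nH c)\cdot\dz\varphi-\dz c\cdot(\psi\cdot\nH\varphi),
\end{equation*}
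so that $|Q(\psi,c)|\le|\psi||\nabla c|$. For smooth fields, $\dz\Psi a=-a$ gives $a\cdot\nH c+w(a)\dz c=-\operatorname{div}Q(\Psi a,c)$. For $a$ and $\varphi$ as in \eqref{eq-b} and $c\in\rH^1$, it follows that
\begin{align}
b(a,c,\varphi)&=(\overline a\cdot\nH c,\varphi)+(Q(\psi_a,c),\nabla\varphi),\label{eq-b1}\\
b(a,\Theta,\varphi)&=(Q(\Psi a,\Theta),\nabla\varphi).\label{eq-b2}
\end{align}
Indeed, all terms are continuous in $a\in\rE$, because $|\Psi a|\le|z|^{1/2}[a]_2$. We may therefore assume that $a$ is horizontally smooth and integrate by parts. There are no boundary terms in \eqref{eq-b1}, since $\psi_a$ vanishes on both walls. For \eqref{eq-b2} we integrate over $\{z<-\eps\}$, and the boundary terms are $O(\eps^{1/2-\alpha})$.

\begin{prop}\label{prop-layer}
There is a continuous map from $\sC^{-1-\alpha}$ to the space of backgrounds such that $Z\in\rC([0,T],\rL^2)$, $Z(0)=0$, and, for all test functions,
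\begin{equation}\label{eq-approx}
\int_0^T\big(b(Z,Z,\varphi)-(Z,\dt\varphi+\Delta\varphi)+(F,\nabla\varphi)+(f,\varphi)\big)\d t=\langle\xi,\varphi|_{z=0}\rangle.
\end{equation}
The construction does not depend on $\alpha$ or $T$, and the background on $[0,t]$ depends only on the restriction of $\xi$ to times less than $t$. If $\xi\in\rC_c^\infty$, then $Z\in\rL^2(0,T,\rH^1)$.
\end{prop}

\begin{proof}
We construct a linear layer, add a quadratic correction, and collect the errors. All fields will be finite sums of bounded multilinear expressions in $\xi$. Continuity thus follows from the bounds, in which we let $C$ depend on $\|\xi\|_{\sC^{-1-\alpha}}$. We call a functional of $\varphi$ \emph{admissible} if it equals $\int_0^T((F',\nabla\varphi)+(f',\varphi))\d t$ with $|F'|\le C|z|^{-\alpha}$ and $|f'|\le C|z|^{-2\alpha}$. Fix a smooth function $\chi(z)$ equal to one for $z\ge-h/4$ and to zero for $z\le-h/2$.

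\begin{step}[The linear layer]
Let $\mu=(1+i\tau+|k|^2)^{1/2}$, so that $\operatorname{Re}\mu\ge|\mu|/\sqrt2$. For $z<0$, define $\Theta^\circ(\cdot,z)$ by applying the multiplier $\mu^{-1}e^{\mu z}$ to $\xi$. Its kernel is $\mathbf 1_{t>0}(\pi t)^{-1/2}e^{-t-z^2/4t}e^{t\LH}$. Hence $\Theta^\circ$ is smooth for $z<0$, depends causally on $\xi$, and vanishes for $t\le0$.

On the spectrum of $\Pi_n$, the modulus $|\mu|$ is comparable to $2^n$. After the substitution $(\tau,k)\mapsto(4^n\tau,2^nk)$, the multiplier and each of its derivatives are bounded there by $C2^{-n}e^{-c2^n|z|}$. The localized kernel obeys the same bound in $\rL^1$, and each derivative in $x$ costs a factor $C2^n$. Consequently,
\begin{equation}\label{eq-linear}
|\nabla^l\Theta^\circ|\le C\sum_{n\ge0}2^{n(\alpha+l)}e^{-c2^n|z|}\le C|z|^{-\alpha-l},\quad l=0,1,2.
\end{equation}
Each block $\Pi_n\Theta^\circ$ is annihilated by $\dt+1-\Delta$ and has vertical derivative $\Pi_n\xi$ at $z=0$. We put $\Theta_1=\chi\Theta^\circ$, integrate by parts in each block, and sum. This gives
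\begin{equation}\label{eq-theta1}
-\int_0^T(\Theta_1,\dt\varphi+\Delta\varphi)\d t=\langle\xi,\varphi|_{z=0}\rangle-\int_0^T\big((\chi+\chi'')\Theta^\circ+2\chi'\dz\Theta^\circ,\varphi\big)\d t,
\end{equation}
and the last term is admissible.
\end{step}

\begin{step}[The quadratic correction]
Let $Q_1=Q(\Psi P\Theta_1,\Theta_1)$. We extend it to $\R^3$ with period $2h$ in $z$, reflecting the two horizontal rows evenly and the vertical row oddly. Put $d(x)=\operatorname{dist}(z,2h\mathbb Z)$, $\delta=1/2-\alpha$, and $\gamma=2\alpha+\delta<1$. We claim that
\begin{equation}\label{eq-Q1}
|Q_1|\le Cd^{-2\alpha}
\ \text{ and } \
|Q_1(t,x)-Q_1(t,x')|\le C|x-x'|^\delta\big(d(x)^{-\gamma}+d(x')^{-\gamma}\big).
\end{equation}
The first bound follows from \eqref{eq-Z} and \eqref{eq-linear}. If $\ell=|x-x'|\le d(x)/2$, the same estimates bound the increment by $C\ell^{1-\alpha}d(x)^{-1-\alpha}+C\ell d(x)^{-1-2\alpha}\le C\ell^\delta d(x)^{-\gamma}$. Otherwise $d(x),d(x')\le3\ell$, and the second bound follows from the first.

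Let $G_s$ be the heat kernel on $\R^3$, and set
\begin{equation*}
\Theta^\flat(t)=\int_0^te^{-s}G_s*\operatorname{div}Q_1(t-s)\d s
\ \text{ and } \ \Theta_2=\chi\Theta^\flat.
\end{equation*}
For $0<\nu<1$, one has $G_s*d^{-\nu}\le C\min(d^{-\nu},1+s^{-\nu/2})$. Together with \eqref{eq-Q1} and $\int\nabla^2G_s=0$, this yields
\begin{equation}\label{eq-flat}
|\Theta^\flat|\le C\int_0^\infty e^{-s}s^{-1/2}(1+s^{-\alpha})\d s\le C
\ \text{ and } \
|\nabla\Theta^\flat|\le Cd^{-\gamma}\int_0^\infty e^{-s}s^{\delta/2-1}\d s\le Cd^{-\gamma}.
\end{equation}
The field $\Theta^\flat$ is even in $z$ and solves $(\dt+1-\Delta)\Theta^\flat=\operatorname{div}Q_1$. Testing with the even extension of $\chi\varphi$ gives
\begin{equation}\label{eq-theta2}
\begin{aligned}
&\int_0^T\big((Q_1,\nabla\varphi)-(\Theta_2,\dt\varphi+\Delta\varphi)\big)\d t\\
&\qquad=\int_0^T\big((Q_1,\nabla((1-\chi)\varphi))+(\Theta^\flat,2\chi'\dz\varphi+(\chi''-\chi)\varphi)\big)\d t.
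\end{aligned}
\end{equation}
The right-hand side has bounded coefficients and is admissible.

We define $\Theta=\Theta_1+\Theta_2$. It satisfies the bounds required of a background, it vanishes at $t=0$, and it is continuous in time with values in $\rL^2$ by dominated convergence. If $\xi\in\rC_c^\infty$, then $\nabla\Theta_1$ and $Q_1$ are bounded. The energy estimate for the heat equation then gives $\Theta\in\rL^2(0,T,\rH^1)$, and the same follows for $Z=P\Theta$.
\end{step}

\begin{step}[The remaining products]
The gradient $Y$ is orthogonal to $\dt\varphi+\Delta\varphi$. By \eqref{eq-theta1} and \eqref{eq-theta2}, it remains to show that the time integral of $b(Z,\Theta,\varphi)-(Q_1,\nabla\varphi)+b(Z,Y,\varphi)$ is admissible. For the first two terms we use \eqref{eq-b2}. Since $P\Theta_2$ is bounded, \eqref{eq-Z} and \eqref{eq-flat} give
\begin{equation*}
|Q(\Psi Z,\Theta)-Q_1|\le|\Psi P\Theta_2||\nabla\Theta_1|+|\Psi Z||\nabla\Theta_2|\le C|z|^{-\alpha}+C|z|^{1-\alpha-\gamma}\le C|z|^{-\alpha}.
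\end{equation*}
For the last term, put $Y^z=e^{z^2\LH}Y$. By \eqref{eq-Z}, $|Y-Y^z|\le C|z|^{1-\alpha}$ and $|\nH Y^z|\le C|z|^{-\alpha}$. If $\Theta$ is horizontally smooth, then $b(Z,Y,\varphi)=(\Theta\cdot\nH Y,\varphi)$, because $Y\cdot\nH Y=\frac12\nH|Y|^2$. Thus
\begin{equation*}
b(Z,Y,\varphi)=\big(\Theta\cdot\nH Y^z-(\divH\Theta)(Y-Y^z),\varphi\big)-(\Theta\cdot\nH\varphi,Y-Y^z).
\end{equation*}
The coefficient of $\varphi$ is $O(|z|^{-2\alpha})$, and that of $\nH\varphi$ is bounded. The identity extends to the given $\Theta$ by horizontal mollification and dominated convergence, so this term is admissible as well.\qedhere
\end{step}
\end{proof}

\begin{prop}\label{prop-noise}
In both cases of Corollary~\ref{cor-noise}, there is $\alpha\in(0,1/2)$ such that $\xi\in\sC^{-1-\alpha}$ almost surely.
\end{prop}

\begin{proof}
Let $k_n$ be the kernel of $\Pi_n$. Since $\int\dt k_n\d t=0$, we have for $0<\gamma<1$
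\begin{equation}\label{eq-holder}
\|\Pi_n\dt\sM\|_\infty\le\|\sM\|_{\rC^\gamma\rL^\infty}\iint|\dt k_n||t|^\gamma\d t\d x_\rH\le C2^{n(2-2\gamma)}\|\sM\|_{\rC^\gamma\rL^\infty}.
\end{equation}
This settles case (ii). In case (i) we may take $q_1,q_2$ finite and, after stopping, assume that the norm in \eqref{eq-noise} is bounded by a constant. We have
\begin{equation*}
\Pi_n\xi(t,x_\rH)=\sum_j\int_0^T\big(k_n(t-t')*g_j(t')\big)(x_\rH)\d\beta_j(t'),
\end{equation*}
and Bernstein's inequality gives $\|(1-\LH)^{s/2}k_n(t)\|_{q_2'}\le C2^{n(2+s+2/q_2)}(1+4^n|t|)^{-2}$. Put $\alpha_0=s+2/q_1+2/q_2$. By the inequalities of Minkowski and H\"older, the quadratic variation of the integral is at most $C2^{2n(1+\alpha_0)}(1+|t|)^{-2}$. For $2\le\ell<\infty$, the Bernstein and Burkholder--Davis--Gundy inequalities now give
\begin{equation*}
\mathbb E\|\Pi_n\xi\|_\infty^\ell\le C2^{4n}\,\mathbb E\|\Pi_n\xi\|_{\rL^\ell(\R\times\T^2)}^\ell\le C2^{4n+n\ell(1+\alpha_0)}.
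\end{equation*}
We choose $\ell$ and $\alpha$ with $\alpha_0+4/\ell<\alpha<1/2$, multiply by $2^{-n\ell(1+\alpha)}$, and sum over $n$.
\end{proof}

\section{Column energy and comparison}
\label{sec-comparison}

In this section and the next, we fix $r>4$ and a background of norm at most $K$. Constants may depend on $h,T,\alpha,r$, and $K$. An integral without an indicated domain is taken over $\T^2$.

We first extend $b$ to fields $\varphi\in\rH^1$. For $a\in\rX_\infty$ and $c\in\rH^1$ we use \eqref{eq-b1}, which gives
\begin{equation}\label{eq-b-bound}
|b(a,c,\varphi)|\le C\|a\|_{\rX_\infty}\|c\|_{\rH^1}\|\varphi\|_{\rH^1}.
\end{equation}
For $a\in P\rH^1$ and $[c]_2\in\rL^\infty$, formula \eqref{eq-b} is itself continuous in $\varphi\in\rH^1$. The two extensions agree whenever both apply, since smooth Neumann fields are dense in $\rH^1$. For $u\in P\rH^1$, formula \eqref{eq-b2} and a vertical integration by parts in $b(u,Y,\varphi)$ yield
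\begin{equation}\label{eq-buZ}
b(u,Z,\varphi)=(Q(\Psi u,\Theta),\nabla\varphi)-(Y,u\cdot\nH\varphi+\varphi\divH u).
\end{equation}
As $|\Psi u|\le|z|[u]_\infty$ and $\alpha<1/2$, we obtain
\begin{equation}\label{eq-lower}
\begin{aligned}
|b(u,Z,\varphi)|&\le C\int[u]_\infty[\nabla\varphi]_2+C\int_\Omega|\nabla u||\varphi|,\\
|(F,\nabla\varphi)+(f,\varphi)|&\le C\int\big([\nabla\varphi]_2+[\varphi]_\infty\big).
\end{aligned}
\end{equation}
A \emph{weight} is a nonnegative function $\omega\in\rH^1(\T^2)\cap\rL^\infty(\T^2)$. For $a\in\rX_\infty$ and $u\in\rH^1\cap\rX_\infty$, we have $\omega u\in\rH^1$ and
\begin{equation}\label{eq-transport}
|b(a,u,\omega u)|=\frac12\Big|\int_\Omega|u|^2a\cdot\nH\omega\Big|\le\int[a]_2[u]_2[u]_\infty|\nH\omega|.
\end{equation}
The identity is the usual cancellation for smooth fields. It extends by approximating $a$, then $u$, and then $\omega$.

A \emph{remainder} is a function $v\in\rC([0,T],P\rL^2)\cap\rL^2(0,T,\rH^1)$ with $\sup_tt^{1/r}\|v(t)\|_{\rX_\infty}<\infty$ such that, for all $\varphi\in P\rH^1$,
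\begin{equation}\label{eq-remainder}
\langle\dt v,\varphi\rangle+(\nabla v,\nabla\varphi)+b(Z+v,v,\varphi)+b(v,Z,\varphi)=(F,\nabla\varphi)+(f,\varphi).
\end{equation}
By \eqref{eq-b-bound} and \eqref{eq-lower}, $\dt v\in\rL^2(\delta,T,(\rH^1)')$ for every $\delta>0$.

For a general $\varphi\in\rH^1$, the field $(1-P)\varphi=\nH\LH^{-1}\divH\overline\varphi$ is independent of $z$. It contributes nothing to the first two terms of \eqref{eq-remainder} or to the last term of \eqref{eq-b}. Hence \eqref{eq-remainder} holds for all $\varphi\in\rH^1$ after adding $(p,\divH\varphi)$ on the right. The pressure $p(t,x_\rH)$ is obtained by applying second-order Riesz transforms to the vertical averages of $(Z+v)\otimes v$, $v\otimes Z$, and $F$, and $\LH^{-1}\divH$ to $\overline f$. With the notation
\begin{equation*}
m=(1+[v]_2^2)^{1/2}\ \text{ and } \ D=[\nabla v]_2,
\end{equation*}
the Calder\'on--Zygmund inequality therefore gives
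\begin{equation}\label{eq-pressure}
\|p\|_\ell\le C_\ell\|m^2\|_\ell,\quad1<\ell<\infty.
\end{equation}

\begin{lem}[Column energy]\label{lem-column}
Let $v$ be a remainder, and put $J=m^{5/2}D^{1/2}+m^3+m|p|$. For almost every $t$ and every weight $\omega$,
\begin{equation*}
2\langle\dt v,\omega v\rangle+\int\big(\nH m^2\cdot\nH\omega+\omega D^2\big)\le C\int\big(\omega m^2+J|\nH\omega|\big).
\end{equation*}
\end{lem}

\begin{proof}
We test with $2\omega v$. The viscous term equals $\int(\nH m^2\cdot\nH\omega+2\omega D^2)$, and the pressure term equals $2h\int p\,\overline v\cdot\nH\omega$. By \eqref{eq-lower} and \eqref{eq-transport}, the other terms are bounded by
\begin{equation*}
C\int\big(\omega(1+[v]_\infty)(1+D)+m^2(1+[v]_\infty)|\nH\omega|\big).
\end{equation*}
We insert $1+[v]_\infty\le C(m+m^{1/2}D^{1/2})$. By Young's inequality, the first summand contributes at most $\int\omega(D^2+Cm^2)$.
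\end{proof}

\begin{prop}[Comparison]\label{prop-unique}
Two remainders with the same initial value coincide.
\end{prop}

\begin{proof}
The energy estimate for the difference contains one term that cannot be absorbed directly, namely the product of the primitive of the difference with the gradient of a solution. We control the first factor by a separate estimate for the primitive, and the second by the dissipation in Lemma~\ref{lem-column}.

Let $v_1,v_2$ be the remainders, $V_i=Z+v_i$, $u=v_1-v_2$, and $\phi=\psi_u$. It suffices to show that $u=0$ for small times, because the argument can be restarted at any time at which $u$ vanishes. Let $m,D,p,J$ refer to $v_2$. Let $t\le1$, and choose $M=Ct^{-1/r}$ with $[V_1]_2,[V_2]_2,m\le M$. For all $\varphi\in\rH^1$ we have
\begin{equation}\label{eq-difference}
\langle\dt u,\varphi\rangle+(\nabla u,\nabla\varphi)+b(V_1,u,\varphi)+b(u,V_2,\varphi)=(\tilde p,\divH\varphi).
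\end{equation}
The pressure $\tilde p$ is generated by $V_1\otimes u+u\otimes V_2$, so $\|\tilde p\|_2\le CM\|u\|_2$. Since $r>4$, we can choose $\kappa_1,\kappa_2$ and then a finite $q\ge4$ such that
\begin{equation*}
\frac2r<\kappa_1<\frac q{q+2}\kappa_2<\kappa_2<\frac12.
\end{equation*}
We put
\begin{equation*}
\lambda=t^{-\kappa_1},\quad\Lambda=t^{-\kappa_2}\ \text{ and } \ \eps=M\lambda^{-1/2}+\lambda^{1/2}\Lambda^{-q/(2q+4)}.
\end{equation*}
Then $\eps\le Ct^c$ for some $c>0$, and both $\Lambda M^2$ and $\eps^2/t$ are integrable at zero. We take $t$ so small that $\eps\le1$, and hence $M^2\le\lambda\le\Lambda$.

\begin{step}[The difference]
Write $U=[u]_2$ and $E=[\nabla u]_2$, and test \eqref{eq-difference} with $\omega u$, where $\omega$ is a weight. We use \eqref{eq-transport} for $b(V_1,u,\omega u)$, \eqref{eq-lower} for $b(u,Z,\omega u)$, and \eqref{eq-b1} for $b(u,v_2,\omega u)$. This gives
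\begin{equation}\label{eq-U}
\begin{aligned}
\langle\dt u,\omega u\rangle+\int\omega E^2\le{}&C\int\omega\big(([u]_\infty+[\phi]_\infty D)E+DU^2\big)\\
&+C\int|\nH\omega|\,U\big(E+M[u]_\infty+[\phi]_\infty D+|\tilde p|\big).
\end{aligned}
\end{equation}
\end{step}

\begin{step}[The primitive of the difference]
Let $\Phi=[\phi]_q\le CU$, and define
\begin{equation*}
\eta=\Phi^{2-q}|\phi|^{q-2}\phi,\quad\theta=\Phi^{1-q/2}|\phi|^{q/2}
\ \text{ and } \ G^2=\Phi^{2-q}\int_{-h}^0|\phi|^{q-2}|\nabla\phi|^2\d z,
\end{equation*}
with value zero where $\Phi=0$. On a single column, the maps $\phi\mapsto\eta$ and $\phi\mapsto\theta$ are Lipschitz from $\rL^q$ to $\rL^{q'}$ and to $\rL^2$, respectively, and they are continuously differentiable away from zero. The chain rule and H\"older's inequality give
\begin{equation*}
[\theta]_2=\Phi,\quad[\eta]_1\le C\Phi,\quad|\nH\Phi|\le G
\ \text{ and } \ [\nabla\theta]_2+[\nH\eta]_1\le CG\le CE.
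\end{equation*}
Since $\phi$ vanishes on the walls, integrating $\dz\theta^2$ and $\dz|\phi|^{q/2+1}$ yields
\begin{equation}\label{eq-phi-sup}
[\theta]_\infty^2\le C\Phi G\ \text{ and } \ [\phi]_\infty\le C\Phi^{q/(q+2)}U^{2/(q+2)}.
\end{equation}
In particular, $[\eta]_2^2\le\Phi^{4-q}[\phi]_\infty^{q-2}\le CU^2$.

Let $\zeta$ be determined by $\dz\zeta=\eta$ and $\overline\zeta=0$. Then $[\zeta]_\infty\le C\Phi$, $[\nH\zeta]_\infty\le CG$, and $\omega\zeta\in\rH^1$. Moreover, $\int_{-h}^0g\cdot\zeta\d z=\int_{-h}^0\psi_g\cdot\eta\d z$ for every $g$, so $\zeta$ is the gradient of $u\mapsto\Phi^2/2$ in $\rL^2(-h,0)$. We test \eqref{eq-difference} with $\omega\zeta$. The pressure term vanishes, and the viscous term satisfies
\begin{equation*}
(\nabla u,\nabla(\omega\zeta))=\int_\Omega\omega\nabla\phi:\nabla\eta+\int\Phi\nH\Phi\cdot\nH\omega\ge\int\big(\omega G^2-\Phi G|\nH\omega|\big).
\end{equation*}
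Here we used the identity
\begin{equation*}
\int_{-h}^0\nabla\phi:\nabla\eta\d z=G^2+(q-2)\Big(\Phi^{2-q}\int_{-h}^0|\phi|^{q-2}\big|\nabla|\phi|\big|^2\d z-|\nH\Phi|^2\Big),
\end{equation*}
in which the bracket is nonnegative by the Cauchy--Schwarz inequality.

To bound the convection terms, we may assume that $V_1$ is horizontally smooth. Indeed, horizontal mollification preserves $[V_1]_2\le M$, and \eqref{eq-b1} passes to the limit by dominated convergence. We then use \eqref{eq-b} for both terms. Their horizontal parts are bounded by $CM\int U(\omega G+\Phi|\nH\omega|)$. Since $w(u)=\divH\phi$, the vertical part of $b(u,V_2,\omega\zeta)$ satisfies
\begin{equation*}
\Big|\int_\Omega\omega\,w(u)V_2\cdot\eta\Big|\le C\int\omega G[\theta V_2]_2\le CM\int\omega G[\theta]_\infty.
\end{equation*}
For the vertical part of $b(V_1,u,\omega\zeta)$, we use $u=\overline u-\dz\phi$ and $\dz\phi\cdot\eta=\dz\theta^2/q$. Integration by parts gives
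\begin{equation*}
\int_\Omega\omega\,w(V_1)u\cdot\eta=-\int_\Omega\psi_{V_1}\cdot\nH(\omega\,\overline u\cdot\eta)+\frac1q\int_\Omega V_1\cdot\nH(\omega\theta^2).
\end{equation*}
As $|\psi_{V_1}|\le CM$, the first integral is bounded by $CM\int(\omega E\Phi+\omega UG+U\Phi|\nH\omega|)$. The second is bounded by $CM\int[\theta]_\infty(\omega G+\Phi|\nH\omega|)$. Altogether,
\begin{equation}\label{eq-Phi}
\begin{aligned}
\langle\dt u,\omega\zeta\rangle+\int\omega G^2\le{}&CM\int\omega\big(([\theta]_\infty+U)G+E\Phi\big)\\
&+C\int|\nH\omega|\,\Phi\big(G+M[\theta]_\infty+MU\big).
\end{aligned}
\end{equation}
\end{step}

\begin{step}[The weighted functional]
We now choose $\omega=1+m^2/\lambda\in[1,2]$ and define the nonnegative quantities
\begin{equation*}
N^2=U^2+\Lambda\Phi^2,\quad R^2=E^2+\Lambda G^2,\quad A=\lambda^{-1/2}DN
\ \text{ and } \ \mathcal E=\int\omega N^2.
\end{equation*}
We have $|\nH N|\le R$, and $N^2$ is a weight for almost every $t$. Since $\Lambda'\le0$ and $(1/\lambda)'m^2\le\eps^2/t$, the chain rule gives
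\begin{equation}\label{eq-chain}
\mathcal E'\le2\langle\dt u,\omega(u+\Lambda\zeta)\rangle+2\lambda^{-1}\langle\dt v_2,N^2v_2\rangle+\eps^2t^{-1}\mathcal E.
\end{equation}
To justify it on a compact interval of positive times, mollify $u$ and $v_2$ in time. Their column norms stay bounded. The two test fields in \eqref{eq-chain} therefore stay bounded in $\rL^2\rH^1$ and converge weakly there, while the time derivatives converge strongly in $\rL^2(\rH^1)'$.

By \eqref{eq-agmon}, \eqref{eq-phi-sup}, and the definition of $\eps$,
\begin{equation*}
[u]_\infty+\Lambda^{1/2}[\theta]_\infty\le C\big(N+(NR)^{1/2}\big),\quad[\phi]_\infty D\le C\eps A
\ \text{ and } \ N|\nH\omega|\le2\eps A.
\end{equation*}
Put $S=M(NR)^{1/2}+\Lambda^{1/2}MN+\eps A$. Adding $\Lambda$ times \eqref{eq-Phi} to \eqref{eq-U}, we obtain
\begin{equation*}
\langle\dt u,\omega(u+\Lambda\zeta)\rangle+\int R^2\le C\int\big(SR+\lambda^{1/2}AN+\eps A(R+S+|\tilde p|)\big).
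\end{equation*}
Lemma~\ref{lem-column} with the weight $N^2/\lambda$, together with $m^2\le M^2\le\lambda$, gives
\begin{equation*}
2\lambda^{-1}\langle\dt v_2,N^2v_2\rangle+\int A^2\le C\int\Big(N^2+R\big(\eps A+M(AN)^{1/2}+MN+M^{-1}|p|N\big)\Big).
\end{equation*}
For every $\delta>0$, we have
\begin{equation*}
S^2+M^2AN\le\delta(R^2+A^2)+C\eps^2A^2+C_\delta\Lambda M^2N^2.
\end{equation*}
By \eqref{eq-pressure} and \eqref{eq-agmon}, we also have
\begin{equation*}
M^{-2}\|pN\|_2^2\le CM^2\|N\|_4^2\le\delta\|R\|_2^2+C_\delta M^4\|N\|_2^2.
\end{equation*}
We apply Young's inequality, fix $\delta$ small, and then restrict to times for which $\eps$ is small. All terms containing $R$ and $A$ are absorbed, and \eqref{eq-chain} becomes
\begin{equation}\label{eq-gronwall}
\mathcal E'\le C(\Lambda M^2+\eps^2/t)\mathcal E.
\end{equation}
\end{step}

\begin{step}[The initial value]
It remains to show that $\Lambda\|\Phi\|_2^2\to0$ as $t\to0$. From \eqref{eq-Phi} with $\omega=1$, \eqref{eq-phi-sup}, and Young's inequality, we get
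\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\|\Phi\|_2^2\le C\Lambda M^2\|\Phi\|_2^2+CM^2\|u\|_2^2+\Lambda^{-1}\|\nabla u\|_2^2.
\end{equation*}
Since $\|\Phi(t)\|_2\le C\|u(t)\|_2\to0$ and $\Lambda$ is decreasing, Gronwall's lemma gives
\begin{equation*}
\Lambda(t)\|\Phi(t)\|_2^2\le C\int_0^t\big(\Lambda M^2\|u\|_2^2+\|\nabla u\|_2^2\big)\d s\longrightarrow0.
\end{equation*}
Thus $\mathcal E(t)\to0$ as $t\to0$. The coefficient in \eqref{eq-gronwall} is integrable, so $\mathcal E=0$ for small times.\qedhere
\end{step}
\end{proof}

\section{Global a priori estimates}
\label{sec-apriori}

The boundedness assumed in the next proposition serves only to justify the computations.

\begin{prop}\label{prop-apriori}
Let $v$ be a remainder which is bounded on $(0,T)\times\Omega$. Then
\begin{equation}\label{eq-apriori}
\sup_{0<t\le T}\big(\|v(t)\|_{\rX_r}+t^{1/r}\|v(t)\|_{\rX_\infty}\big)+\int_0^T\|v\|_{\rH^1}^2\d t\le C_*
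\ \text{ and } \ \|v(t)\|_2^2\le\|v(0)\|_2^2+C_*t,
\end{equation}
where $C_*$ depends only on $h,T,\alpha,r,K$, and a bound for $\|v(0)\|_{\rX_r}$.
\end{prop}

\begin{proof}
An integral inequality for the column energy controls short times, and an $\rL^6$ estimate controls the remaining ones. Lemma~\ref{lem-column} with $\omega=1$ and Gronwall's lemma already give the bound in $\rL^\infty\rL^2\cap\rL^2\rH^1$ and the last inequality in \eqref{eq-apriori}. By \eqref{eq-agmon}, they also give
\begin{equation}\label{eq-m4}
\int_0^T\|m\|_4^4\d t\le C_*.
\end{equation}

\begin{step}[An integral inequality for the column energy]
Let $\Gamma_s$ be the heat kernel of $\T^2$. Writing it as a sum of Gaussians and applying H\"older's inequality to the sum, we find $\Gamma_s\le2\Gamma_{2s}$ and $|\nH\Gamma_s|\le Cs^{-1/2}\Gamma_s^{1/4}\Gamma_{2s}^{3/4}$. Since $m\ge1$, Young's inequality gives, for $s\le T+1$,
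\begin{equation*}
C\big(\Gamma_sm^2+J|\nH\Gamma_s|\big)\le\Gamma_sD^2+C's^{-2/3}\Gamma_{2s}\big(m^{10/3}+|p|^{5/3}\big).
\end{equation*}
We apply Lemma~\ref{lem-column} at time $s$ with $\omega=\Gamma_{t+\delta-s}(x_\rH-\cdot)$. This weight solves the backward heat equation, so the first two terms in the lemma add up to $\frac{\mathrm d}{\mathrm ds}\int\omega m^2$. Integrating and letting $\delta\to0$, we obtain almost everywhere on $\T^2$
\begin{equation}\label{eq-duhamel}
m^2(t)\le\Gamma_t*m^2(0)+C\int_0^t(t-s)^{-2/3}\,\Gamma_{2(t-s)}*\big(m^{10/3}+|p|^{5/3}\big)(s)\d s.
\end{equation}
Let $\rho=\min(r,6)$ and $\rho\le\ell\le\infty$, and define $\nu\in(1,\infty)$ by $1/\nu=4/(3\rho)+2/\ell$. By \eqref{eq-pressure} and H\"older's inequality, the $\rL^\nu$ norm of $m^{10/3}+|p|^{5/3}$ is at most $C\|m\|_\rho^{4/3}\|m\|_\ell^2$. Convolution with $\Gamma_s$ maps $\rL^\nu$ to $\rL^{\ell/2}$ with norm at most $Cs^{-4/(3\rho)}$. Therefore
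\begin{equation}\label{eq-volterra}
\|m(t)\|_\ell^2\le\|\Gamma_t*m^2(0)\|_{\ell/2}+C\int_0^t(t-s)^{-\kappa}\|m(s)\|_\rho^{4/3}\|m(s)\|_\ell^2\d s,
\quad\kappa=\frac23+\frac4{3\rho}.
\end{equation}
Here $\kappa<1$ because $r>4$. Taking $\ell=\rho$ and using the continuity of $t\mapsto\|m(t)\|_\rho$, we find $t_0\in(0,T]$ with $1/t_0\le C_*$ such that
\begin{equation}\label{eq-short}
\sup_{t\le t_0}\|m(t)\|_\rho\le2\|m(0)\|_\rho.
\end{equation}
\end{step}

\begin{step}[The $\rL^6$ estimate]
The energy bound provides $t_1\in(0,t_0)$ with $\|v(t_1)\|_6\le C\|v(t_1)\|_{\rH^1}\le C_*$. As in~\cite{CLT}, we estimate the full velocity and use that the pressure is two-dimensional. Put
\begin{equation*}
g=|v|^3,\quad y=1+\|v\|_6^6\ \text{ and } \ D_6=\||v|^2\nabla v\|_2,
\end{equation*}
so that $\|\nabla g\|_2\le3D_6$. We test with $\varphi=|v|^4v$. Then $b(Z+v,v,\varphi)=0$ and $(\nabla v,\nabla\varphi)\ge D_6^2$. We have $|\nabla\varphi|\le5|v|^4|\nabla v|$, and \eqref{eq-agmon} gives $\|1+[g]_\infty\|_2^2\le C(y+y^{1/2}D_6)$. By \eqref{eq-lower}, the terms containing the background are thus bounded by
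\begin{equation*}
C\|1+[g]_\infty\|_2D_6+C\|1+[g]_\infty\|_2^2\le\tfrac14D_6^2+Cy.
\end{equation*}
For the pressure we use $[v]_4^2\le C[g]_2^{2/3}$, $\|p\|_3\le C\|m\|_4\|m\|_{12}$, and $m\le C(1+[g]_2)^{1/3}$. With \eqref{eq-agmon}, this gives
\begin{equation*}
\begin{aligned}
|(p,\divH\varphi)|&\le C\|p\|_3\|[g]_2\|_4^{2/3}D_6\le C\|m\|_4\|1+[g]_2\|_4D_6\\
&\le C\|m\|_4\,y^{1/4}(y^{1/2}+D_6)^{1/2}D_6\le\tfrac14D_6^2+C\|m\|_4^4\,y.
\end{aligned}
\end{equation*}
Hence $y'\le C\|m\|_4^4\,y$, and \eqref{eq-m4} yields $\|v(t)\|_6\le C_*$ on $[t_1,T]$.
\end{step}

\begin{step}[The bound for the column energy]
Since $\rho\le6$, the preceding step and \eqref{eq-short} give $\|m(t)\|_\rho\le C_*$ on $[0,T]$. Inequality \eqref{eq-volterra} is now linear in $\|m\|_\ell^2$. Denote its first term on the right by $a_\ell(t)$. The singular Gronwall lemma~\cite[Lemma~7.1.1]{Henry} gives
\begin{equation*}
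\|m(t)\|_\ell^2\le a_\ell(t)+C_*\int_0^t(t-s)^{-\kappa}a_\ell(s)\d s.
\end{equation*}
We have $a_r(t)\le\|m(0)\|_r^2$ and $a_\infty(t)\le Ct^{-2/r}\|m(0)\|_r^2$, which proves \eqref{eq-apriori}.\qedhere
\end{step}
\end{proof}

\section{Proof of the main results}
\label{sec-proofs}

We use the following case of~\cite[Theorem~3.1]{GGHHK20}. Consider \eqref{eq-pe} with $\xi=0$, a body force which is smooth on $[0,T]\times\overline\Omega$, and a smooth initial value $V_0=PV_0$ satisfying the Neumann conditions. This problem has a solution in $\mathrm W^{1,4}(0,T,\rL^4)\cap\rL^4(0,T,\mathrm W^{2,4})$. By Sobolev embedding, the solution is bounded.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take the background of Proposition~\ref{prop-layer} and subtract \eqref{eq-approx} from \eqref{eq-weak}. In view of \eqref{eq-Z}, a field $V$ is a weak solution in the class \eqref{eq-class} if and only if $v=V-Z$ is a remainder with $v(0)=V_0$. Proposition~\ref{prop-unique} thus gives uniqueness, and with it consistency in $T$. Existence and continuous dependence both rest on a compactness statement.

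\begin{step}[Compactness]
Let $(\Theta_k,F_k,f_k)$ be backgrounds of bounded norm such that $\Theta_k,\nabla\Theta_k,F_k,f_k$ converge almost everywhere to $\Theta,\nabla\Theta,F,f$. Let $v_k$ be associated remainders which satisfy \eqref{eq-apriori} uniformly, with $v_k(0)\to V_0$ in $\rL^2$. We show that $v_k$ converges in $\rC([0,T],\rL^2)$ to a remainder for $(\Theta,F,f)$ satisfying \eqref{eq-apriori}.

Since $t^{-1/r}\in\rL^4(0,T)$, estimates \eqref{eq-b-bound} and \eqref{eq-lower} bound $\dt v_k$ in $\rL^{4/3}(0,T,(\rH^1)')$. By the Aubin--Lions lemma, a subsequence converges to some $v$ strongly in $\rL^2\rL^2$ and in $\rC([0,T],(\rH^1)')$, and weakly in $\rL^2\rH^1$. By \eqref{eq-agmon}, $[v_k-v]_\infty\to0$ in $\rL^2((0,T)\times\T^2)$. Dominated convergence now shows that
\begin{equation}\label{eq-strong}
Z_k\to Z,\quad F_k\to F,\quad Y_k\otimes v_k\to Y\otimes v\ \text{ and } \ Q(\Psi v_k,\Theta_k)\to Q(\Psi v,\Theta)\quad\text{in }\rL^2\rL^2,
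\end{equation}
and that $[f_k-f]_1\to0$ in $\rL^2((0,T)\times\T^2)$. Using \eqref{eq-b1} and \eqref{eq-buZ}, we pass to the limit in \eqref{eq-remainder} for smooth $\varphi$. The bounds \eqref{eq-apriori} persist by weak lower semicontinuity, so the equation extends to all $\varphi\in P\rH^1$.

The limit $v$ is continuous in $\rL^2$ for $t>0$, because $\dt v\in\rL^2(\delta,T,(\rH^1)')$. At $t=0$ it is weakly continuous, and the last inequality in \eqref{eq-apriori} makes it strongly continuous. Thus $v$ is a remainder. By Proposition~\ref{prop-unique}, the whole sequence converges.

Every remainder satisfies the energy equality
\begin{equation*}
\tfrac12\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\d s=\tfrac12\|v(0)\|_2^2+\int_0^t\big((F,\nabla v)+(f,v)-b(v,Z,v)\big)\d s,
\end{equation*}
first on $[\delta,t]$ and then on $[0,t]$ by continuity. Let $t_k\to t$. By \eqref{eq-buZ} and \eqref{eq-strong}, the right-hand side for $v_k$ at $t_k$ converges to that for $v$ at $t$. Hence $\limsup_k\|v_k(t_k)\|_2\le\|v(t)\|_2$. As $v_k(t_k)$ converges weakly to $v(t)$, it converges strongly. This proves convergence in $\rC([0,T],\rL^2)$.
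\end{step}

\begin{step}[Existence and continuous dependence]
Extend $\Theta$ evenly across the walls and by zero in time, and let $\Theta_k$ be its mollification at scale $1/k$ with a kernel even in $z$. Then $|\Theta_k|+|z||\nabla\Theta_k|\le CK|z|^{-\alpha}$. For $|z|\le2/k$, the gradient bound is obtained by placing the derivative on the kernel. Mollify $V_0$ in the same way to obtain $v_{0,k}$, with $\|v_{0,k}\|_{\rX_r}\le\|V_0\|_{\rX_r}$. Cut off $F$ and $f$ near the walls and mollify them to obtain smooth $F_k,f_k$ which vanish near the walls. Along a subsequence, these backgrounds satisfy the hypotheses of Step~1.

The field $Z_k=P\Theta_k$ is smooth and satisfies homogeneous Neumann conditions. Let $V_k$ be the solution given by the result quoted above, for the initial value $v_{0,k}+Z_k(0)$ and the force
\begin{equation*}
\dt Z_k-\Delta Z_k+Z_k\cdot\nH Z_k+w(Z_k)\dz Z_k-\operatorname{div}F_k+f_k.
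\end{equation*}
Then $v_k=V_k-Z_k$ is a bounded remainder, and Proposition~\ref{prop-apriori} applies uniformly in $k$. Step~1 yields a remainder $v$ with $v(0)=V_0$ satisfying \eqref{eq-apriori}. Together with \eqref{eq-Z}, this proves existence and the stated bound.

Finally, let $\xi_k\to\xi$ and $V_{0,k}\to V_0$ as in the theorem. By Proposition~\ref{prop-layer}, the backgrounds converge in norm, so $Z_k\to Z$ in $\rC([0,T],\rL^2)$. The remainders satisfy \eqref{eq-apriori} uniformly and converge by Step~1.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-noise}]
By Proposition~\ref{prop-noise}, Theorem~\ref{thm-main} applies to almost every path. After a slight increase of $\alpha$, the mollified stresses converge to $\xi$ in $\sC^{-1-\alpha}$, which gives the approximation statement. Fix $t$, and let $\xi^t$ be the time derivative of the stopped process $\sM(\cdot\wedge t)$. Being the limit of its mollifications, it is a strongly $\sF_t$-measurable variable in $\sC^{-1-\alpha}$. By the causality in Proposition~\ref{prop-layer} and by uniqueness, $V(t)$ is also the value at time $t$ of the solution with data $(V_0,\xi^t)$. The solution map is continuous on each of the $\rL^2$-closed sets $\{\|V_0\|_{\rX_r}\le n\}$, so $V(t)$ is $\sF_t$-measurable.
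\end{proof}

\begin{rem}\label{rem-compare}
Let $\alpha<1/4$, and let $Z_{\mathrm{lin}}$ solve the hydrostatic Stokes problem with stress $\xi$ and zero initial value. Then $Q_1\in\rL^2\rL^2$. By \eqref{eq-theta1} and \eqref{eq-theta2}, the difference $Z-Z_{\mathrm{lin}}$ solves the Stokes problem with a force in $\rL^2(\rH^1)'$. It therefore belongs to $\rL^2\rH^1\cap\rH^1(\rH^1)'$, and $Z$ may be replaced by $Z_{\mathrm{lin}}$ in \eqref{eq-class}.

In particular, under the hypotheses of~\cite[Theorem~2.1]{Z}, our solution is the one constructed there. Only the boundedness of the column energy of the latter needs checking. Near $t=0$, that solution is bounded in $\rL^2_z\rH^2_\rH$. On $[\delta,T]$, the field $V-Z_{\mathrm{lin}}$ belongs to $\rL^2\rH^2\cap\rH^1\rL^2$. This suffices for the proof of \eqref{eq-duhamel} from the initial time $\delta$, and it gives $m\in\rL^\infty_t\rL^\ell$ for all finite $\ell$. Hence \eqref{eq-duhamel} bounds $m$ on $[2\delta,T]$.
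\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
For these stresses the system reduces to two scalar linear equations. We show that the energy of the first component is transferred to a fixed Fourier mode of the second, and then that this energy diverges.

\begin{step}[An explicit solution]
Let the real function $a(t,z)$ and the complex function $\theta(t,z)$ solve
\begin{equation*}
\dt a=\dz^2a\ \text{ and } \ \dt\theta=\dz^2\theta-c\theta,\quad c=4\pi^2+2\pi ia.
\end{equation*}
Both have zero initial value, and both have vertical derivative $\dot\sigma_\eps$ at $z=0$ and zero at $z=-h$. The field $(a,\operatorname{Re}(\theta e^{2\pi ix_1}))$ has zero horizontal divergence, and it is a classical solution of \eqref{eq-pe} with $P_s=0$. It belongs to the class \eqref{eq-class} by the last assertion of Proposition~\ref{prop-layer}, so it equals $V^\eps$.

Let $K_s(z)$ be the Neumann heat kernel of $(-h,0)$ with source at $z=0$. It satisfies $\|K_s\|_{\rL^1}=1$ and $\|\partial_sK_s\|_{\rL^1}\le C/s$. Integration by parts in $a(t)=\int_0^tK_{t-s}\dot\sigma_\eps(s)\d s$ gives
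\begin{equation*}
a(t)=K_t\sigma_\eps(t)+\int_0^t\partial_sK_s\,\big(\sigma_\eps(t-s)-\sigma_\eps(t)\big)\d s.
\end{equation*}
Hence $\|a(t)\|_{\rL^1}\le L$ on $[0,T]$, where $L$ depends on $\sigma$ only through a bound for a H\"older norm.
\end{step}

\begin{step}[A lower bound]
Fix $t\le\min(1,T)$. Let $\varphi$ solve $-\partial_s\varphi=\dz^2\varphi-c\varphi$ on $(0,t)$ with homogeneous Neumann conditions and $\varphi(t)=1$. Duhamel's formula and the $\rL^1$--$\rL^\infty$ bound for the heat semigroup give $\|\varphi-1\|_\infty\le Ct^{1/2}(1+L)\|\varphi\|_\infty$. Thus $|\varphi-1|\le1/2$ if $t\le t_*=t_*(L)$.

The difference $\theta-a$ has homogeneous boundary data and satisfies $(\dt-\dz^2+c)(\theta-a)=-ca$. Testing with $\varphi$, we find
\begin{equation}\label{eq-inflation}
\begin{aligned}
\int_\Omega V_2^\eps(t)\sin(2\pi x_1)\d x&=-\frac12\operatorname{Im}\int_{-h}^0\theta(t)\d z
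=\int_0^t\!\int_{-h}^0\big(\pi a^2\operatorname{Re}\varphi+2\pi^2a\operatorname{Im}\varphi\big)\d z\d s\\
&\ge\frac\pi2\int_0^t\!\int_{-h}^0a^2\d z\d s-\pi^2L.
\end{aligned}
\end{equation}
\end{step}

\begin{step}[Divergence]
Let $I$ be an open interval with closure in $(0,t)$, and let $g\in\rC_c^\infty(I)$. With $\chi$ as in Section~\ref{sec-layer}, take the function whose Fourier transform in time is $\widehat g(\tau)\chi((1+\tau^2)^{1/4}z)$. Multiply it by a fixed function in $\rC_c^\infty(0,t)$ equal to one on $I$, and call the result $\tilde g$. Then $\tilde g|_{z=0}=g$, $\dz\tilde g=0$ on both walls, and $\|(\partial_s+\dz^2)\tilde g\|_{\rL^2}\le C_I\|g\|_{\rH^{3/4}}$ by Plancherel's theorem. Testing the equation for $a$ with $\tilde g$ gives
\begin{equation*}
\Big|\int_0^t\dot\sigma_\eps g\d s\Big|\le C_I\|a\|_{\rL^2((0,t)\times(-h,0))}\|g\|_{\rH^{3/4}}.
\end{equation*}
If this norm of $a$ stayed bounded along a sequence $\eps\to0$, then $\dot\sigma\in\rH^{-3/4}_{\mathrm{loc}}(0,t)$, contrary to the hypothesis on $\sigma$. The right-hand side of \eqref{eq-inflation} therefore tends to infinity. It is nondecreasing in $t$, so the divergence is locally uniform.
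\end{step}

\begin{step}[Examples]
For a fractional Brownian motion, the squared Gagliardo seminorm of $\rH^{1/4}(I)$ has expectation $\iint_{I\times I}|s-s'|^{2\mathsf H-3/2}\d s\d s'$, which is infinite for $\mathsf H\le1/4$. By the Gaussian zero-one law and Fernique's theorem, see~\cite{Bogachev}, a measurable seminorm which is finite with positive probability has finite second moment. Almost surely, the seminorm is thus infinite on all rational intervals $I\subset(0,T)$.

Finally, let $\sigma(t)=\sum_{n\ge1}2^{-n/2}\sin(4^nt)$ on $[0,T]$. This Weierstrass function belongs to $\rC^{1/4}$. Its tails have arbitrarily small periods, and their periodic $\rH^{1/4}$ norms are infinite by Parseval's identity. Hence $\sigma$ belongs to $\rH^{1/4}$ on no subinterval of $(0,T)$. We apply the result to $\sigma/k$, with $t_*$ independent of $k$, and choose $\eps_k$ so that the left-hand side of \eqref{eq-inflation} exceeds $k$ on $[t_*/2,t_*]$. By \eqref{eq-holder}, the corresponding stresses tend to zero in $\sC^{-3/2}$.

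The divergence is also seen by test functions supported in the interior. Replace the terminal value $1$ in Step~2 by a nonzero function $0\le\varphi_0\in\rC_c^\infty(-h,0)$. Duhamel's formula gives $\varphi=\varphi^0+O(L)$ uniformly, where $\varphi^0\ge0$ solves the backward problem with $c=4\pi^2$ and now $L=O(1/k)$. For $t\in[t_*/2,t_*]$, the function $\varphi^0$ is bounded below by a positive constant on $\{s\le t_*/4\}$. We multiply $\sigma$ beforehand by a smooth cutoff equal to one near zero and supported in $\{s<t_*/8\}$. For small $\eps$, the function $a$ is then bounded by $CL$ on $\{s\ge t_*/4\}$. The computation \eqref{eq-inflation} shows that $\int_\Omega V_2^\eps(t)\varphi_0(z)\sin(2\pi x_1)\d x$ tends to infinity as $\eps\to0$, uniformly on $[t_*/2,t_*]$, for each large $k$. Choosing $\eps_k$ as before proves unboundedness in $\mathcal D'((0,T)\times\Omega)$.\qedhere
\end{step}
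\end{proof}

\end{document}
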